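\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\two}{\mathrm{II}}
\newcommand{\lft}{\mathrm{L}}
\newcommand{\rgt}{\mathrm{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nth}{n^{\mathrm{th}}}
\newcommand{\nzth}{n_0^{\mathrm{th}}}

\begin{document}

\title{A Short Proof of Stronger Polarization\\ for the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Arava and Tal that
polar codes with guard-bands polarize over the deletion channel at a rate
of roughly $2^{-\sqrt{\Lambda}}$, where $\Lambda$ is the codeword length.
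The code, the range of parameters, and the dependencies of the thresholds
are all unchanged. The proof is simpler in three ways: 1) No weak
polarization theorem is needed; 2) The received word has to be cut
correctly only at levels far above the block level, where this is easy;
3) The additive penalty in the Bhattacharyya recursion is handled by one
induction. No earlier polarization theorem is used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A deletion channel drops each transmitted symbol independently with
probability $\delta$, and does not reveal which symbols were dropped.
The receiver therefore cannot tell where the output of one half of a
codeword ends and that of the other half begins. This is the obstacle to
the usual recursive analysis of polar codes~\cite{Arikan09}.

Tal, Pfister, Fazeli, and Vardy~\cite{TPFV} proved weak polarization for
this channel. By inserting runs of zeros, called guard-bands, they also
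obtained capacity-achieving codes of length $\Lambda$ with error
probability $2^{-\Lambda^{\nu}}$, for any $\nu<\frac13$.
See~\cite{PT21} for an extension to insertions and substitutions. Arava
and Tal~\cite{AT} then raised $\frac13$ to $\frac12$, matching the
exponent of the memoryless case~\cite{ArikanTelatar}. Theirs is the only
proof of this result that we know of. It builds on the weak polarization
theorem of~\cite{TPFV} and on a fast polarization result
from~\cite{STuniversal}.

We reprove the main theorem of~\cite{AT} without either of these results.
The main observation is that the recursion used in~\cite{AT} to speed up
polarization, once written with the sharp bound for the `$-$' transform,
also forces polarization to happen. What remains is to count the good
indices, and an entropy estimate does that.

The paper is arranged as follows. Section~\ref{sec:main} states the
theorem. Section~\ref{sec:prelim} supplies the definitions and some
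elementary bounds, and compares our argument with that of~\cite{AT}.
Section~\ref{sec:first} proves the first key lemma, a one-step recursion.
Section~\ref{sec:second} proves the second key lemma, which concerns
every process obeying such a recursion. Section~\ref{sec:proof} combines
the two.

\section{Main theorem}
\label{sec:main}

A regular hidden-Markov input process is fixed throughout, and
$\mathcal{I}$ is its information rate over the deletion channel. The
guard-band function $g$, the Bhattacharyya parameter $Z$, and the total
variation $K$ are defined in the next section.

\begin{theorem}[Stronger polarization, {\cite[Theorem~1]{AT}}]
\label{thm:main}
Let $\delta,\epsilon\in(0,1)$, $\xi\in(0,\frac16)$, and
$0<\beta'<\beta<\frac12$. There are thresholds
$\nzth(\epsilon,\delta,\xi)$ and $\nth(\epsilon,\beta,\beta',n_0)$ with
the following property. For $n_0\ge\nzth$ and $n\ge\nth$, let $\bX$ have
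length $N=2^n$ and consist of independent blocks of length $2^{n_0}$,
each drawn from the input process. Write $\bU$ for its polar transform,
$\Lambda$ for the length of $g(\bX,n_0,\xi)$, and $\bY$ for the output of
the deletion channel on input $g(\bX,n_0,\xi)$. Then
$N/\Lambda>1-\epsilon$, and at least $(\mathcal{I}-\epsilon)N$ indices
$i$ satisfy both
\begin{align}
Z(U_i|U_1^{i-1},\bY)&<2^{-N^\beta}<\frac1{2N}\cdot2^{-\Lambda^{\beta'}},
\label{eq:mainZ}\\
K(U_i|U_1^{i-1})&<2^{-N^\beta}<\frac1{2N}\cdot2^{-\Lambda^{\beta'}}.
\label{eq:mainK}
\end{align}
\end{theorem}

As in~\cite{AT}, the threshold $\nzth$ may also depend on the fixed input
process. The passage from this theorem to a code, by the Honda--Yamamoto
scheme~\cite{HY} and trellis decoding, is described in~\cite{AT}. We do
not change it.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, and $h$ is the binary entropy function.
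Concatenation is denoted by $\odot$, and $|\mathbf{y}|$ is the length of
the word $\mathbf{y}$. The \emph{trimmed} word $\mathbf{y}^*$ is obtained
by removing all leading and trailing zeros from $\mathbf{y}$. It is empty
if $\mathbf{y}$ contains no `$1$'.

\subsection{Blocks and guard-bands}

Fix $n_0$ and put $N_0=2^{n_0}$. At \emph{level} $n\ge n_0$, the input
$\bX$ has length $N=2^n$ and consists of $N_1=N/N_0$ i.i.d.\ blocks
$\bX(1),\ldots,\bX(N_1)$. Its two halves are $\bX_\one$ and $\bX_\two$.
The function $g(\bX)=g(\bX,n_0,\xi)$ is the identity at level $n_0$, and
for $n>n_0$,
\[
g(\bX)=g(\bX_\one)\odot 0^{\ell_n}\odot g(\bX_\two),
\qquad \ell_n=\bigl\lfloor2^{(1-\xi)(n-1)}\bigr\rfloor .
\]
Its length $\Lambda=\Lambda_n$ satisfies
$\Lambda_n=2\Lambda_{n-1}+\ell_n$, so
\begin{equation}
\label{eq:length}
\frac{\Lambda_n}{2^n}=1+\sum_{k=n_0+1}^{n}\frac{\ell_k}{2^k}
\le1+\frac{2^{-\xi n_0}}{1-2^{-\xi}} .
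\end{equation}
The parts of the output $\bY$ that come from $\bX(t)$, $g(\bX_\one)$, and
$g(\bX_\two)$ are denoted $\bY(t)$, $\bY_\one$, and $\bY_\two$. For
$n>n_0$, the pairs $(\bX_\one,\bY_\one)$ and $(\bX_\two,\bY_\two)$ are
independent copies of the pair $(\bX,\bY)$ of level $n-1$.

The polar transform $\bU=\mathcal{A}(\bX)$ is the bijection that is the
identity on single bits and otherwise is given, modulo~$2$, by
\begin{equation}
\label{eq:polar}
U_{2j-1}=V_j+V_j',\qquad U_{2j}=V_j',\qquad\text{where }
\bV=\mathcal{A}(\bX_\one),\quad \bV'=\mathcal{A}(\bX_\two).
\end{equation}

The input process is a stationary binary process $X_1,X_2,\ldots$ driven
by a finite, irreducible, aperiodic Markov chain
\cite[Section~II-D]{TPFV}. Only its stationarity will be used. Its
information rate is
\[
\mathcal{I}=\lim_{N_0\to\infty}\frac{I(\bX(1);\bY(1))}{N_0}.
\]
The limit exists by \cite[Section~V]{TPFV}. We do not rely on this, since
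the proof is the same with $\liminf$ in place of $\lim$.

Until Section~\ref{sec:proof} we assume that $\xi\in(0,\frac16)$ and
that $n_0$ satisfies
\begin{equation}
\label{eq:standing}
\Lambda_n\le2^{n+1}\ \text{ for all }n\ge n_0,
\qquad\text{and}\qquad
\rho\triangleq(1-\delta)\,\Prb(X_1=1)\ge\frac1{N_0}.
\end{equation}

Our first lemma says that losing the block boundaries costs little
entropy.

\begin{lemma}[The cost of the boundaries]
\label{lem:entropy}
At every level $n\ge n_0$,
\[
\frac{H(\bX|\bY^*)}{N}\le\frac{H(\bX(1)|\bY(1))+2\log(2N_0+1)}{N_0}.
\]
\end{lemma}

\begin{IEEEproof}
Let $T$ list the number of surviving symbols in each of the $N_1$ blocks
and $N_1-1$ guard-bands, followed by the number of leading zeros of
$\bY$. Together, $\bY^*$ and $T$ determine $\bY$ and every $\bY(t)$.
Hence
\[
H(\bX|\bY^*)\le H(T)+H(\bX|\bY^*,T)\le H(T)+N_1H(\bX(1)|\bY(1)).
\]
The list has $2N_1$ entries. Entry $s$ lies in $\{0,\ldots,r_s\}$, where
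$r_s$ is the length of the corresponding block or guard-band, or
$\Lambda$ for the last entry. Since $\sum_sr_s=2\Lambda\le4N$, concavity
gives $H(T)\le\sum_s\log(1+r_s)\le2N_1\log(1+2N_0)$.
\end{IEEEproof}

\subsection{The parameters $Z$ and $K$}

Let $V$ be a bit and $W$ a finite-valued observation, with joint law $P$.
Define the bias $D=\Prb(V=0|W)-\Prb(V=1|W)$. As in~\cite{STmemory}, set
\begin{align*}
Z(V|W)&=2\sum_w\sqrt{P(0,w)P(1,w)}=\E\sqrt{1-D^2},\\
K(V|W)&=\sum_w|P(0,w)-P(1,w)|=\E|D| .
\end{align*}
Both lie in $[0,1]$. We quote two standard inequalities:
\begin{equation}
\label{eq:ZHK}
Z(V|W)^2\le H(V|W)\le h\Bigl(\frac{1-K(V|W)}2\Bigr).
\end{equation}
The first is \cite[Proposition~2]{Arikan10}. The second is Fano's
inequality, because $(1-K)/2$ is the error probability of the best guess
of $V$ from $W$.

The next two lemmas are also standard; for the first,
compare~\cite{Arikan09,Arikan10,STmemory}. We include their proofs for
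completeness.

\begin{lemma}[Two independent copies]
\label{lem:copies}
Let $(V,W)$ and $(V',W')$ be i.i.d., and write $Z=Z(V|W)$ and $K=K(V|W)$.
Then
\begin{align*}
Z(V+V'|W,W')&\le2Z-Z^2, & Z(V'|V+V',W,W')&=Z^2,\\
K(V+V'|W,W')&=K^2, & K(V'|V+V',W,W')&\le2K-K^2 .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $D,D'$ be the two biases, and put $z=\sqrt{1-D^2}$ and
$z'=\sqrt{1-D'^2}$. Given $(W,W')$, the bias of $V+V'$ is $DD'$. The left
column follows by taking expectations, since
\[
1-(DD')^2=(z+z'-zz')^2-2zz'(1-z)(1-z')\le(z+z'-zz')^2 .
\]
For the right column, condition on $(W,W')$ and sum over the two values
of $V+V'$. These contribute $zz'/2$ each to the Bhattacharyya parameter.
They contribute $|D+D'|/2$ and $|D-D'|/2$ to the total variation, for a
total of $\max\{|D|,|D'|\}\le|D|+|D'|-|DD'|$. Now take expectations.
\end{IEEEproof}

\begin{lemma}[Approximate degradation]
\label{lem:degrade}
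Let $V,W,\widetilde W$ be jointly distributed, and let $f$ be a function
with $\Prb(f(W)\ne\widetilde W)\le p$. Then
$Z(V|W)\le Z(V|\widetilde W)+3\sqrt p$.
\end{lemma}

\begin{IEEEproof}
The Cauchy--Schwarz inequality on each fiber of $f$ gives
$Z(V|W)\le Z(V|f(W))$. Let $P$ and $\widetilde P$ be the laws of
$(V,f(W))$ and $(V,\widetilde W)$. Their entrywise square roots $x$ and
$y$ are unit vectors, and
$\|x-y\|_2^2\le\|P-\widetilde P\|_1\le2p$. Let $\sigma$ be the symmetric
isometry that swaps coordinates $(0,w)$ and $(1,w)$. Then
\[
Z(V|f(W))-Z(V|\widetilde W)
=\langle x,\sigma x\rangle-\langle y,\sigma y\rangle
=\langle x-y,\sigma(x+y)\rangle\le2\sqrt{2p}\le3\sqrt p .
\]
\end{IEEEproof}

Beyond basic properties of entropy, we need only two more facts. One is
the strong law of large numbers for fair coins. The other is Hoeffding's
inequality~\cite{Hoeffding}: a sum of $r$ independent variables, each
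confined to an interval of length $1$, falls below its mean by $t>0$ or
more with probability at most $e^{-2t^2/r}$.

\subsection{How this proof relates to \cite{AT} and \cite{TPFV}}

Trimming, and cutting the trimmed output at its midpoint, are ideas
of~\cite{TPFV}. Side-information estimates in the spirit of
Lemma~\ref{lem:entropy} appear there too. Making the cut one level at a
time, so as to get a Bhattacharyya recursion with an additive penalty, is
the idea of~\cite{AT}. We keep all of these.

The difference lies in how the recursion is used. In~\cite{AT}, weak
polarization makes $Z$ small at level $n_0$, and the recursion has to
preserve this from level $n_0+1$ onward. The cut must therefore be
reliable at every level. Proving this uses the Markov structure of the
input and a study of the guard-band symbols in every prefix of the
codeword. The penalty is then removed by an auxiliary process, which is
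bounded separately from below and from above.

Here we need no polarization at level $n_0$. Lemma~\ref{lem:entropy}
controls the entropy at all levels, so we may ignore the recursion until
$n$ is much larger than $n_0$. By then the independence of the blocks is
enough to make the cut reliable. From that point on, the recursion alone
yields both polarization and its speed. To show this we adapt two known
devices: the telescoping second moment of Alsan and
Telatar~\cite{AlsanTelatar}, and Tal's absorption of a constant factor
into the exponent~\cite{Tal17}.

\section{First key lemma --- one polarization step}
\label{sec:first}

For the variables of level $n$ and for $1\le i\le2^n$, write
\[
Z_n(i)=Z(U_i|U_1^{i-1},\bY^*),\qquad K_n(i)=K(U_i|U_1^{i-1}).
\]
Set $n_1=12n_0+48$.

\begin{lemma}[The recursion at high levels]
\label{lem:step}
Let $n\ge n_1$ and $1\le j\le N/2$. With $z=Z_{n-1}(j)$ and
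$\kappa=K_{n-1}(j)$,
\begin{align*}
Z_n(2j-1)&\le2z-z^2+2^{-\sqrt N}, & Z_n(2j)&\le z^2+2^{-\sqrt N},\\
K_n(2j-1)&=\kappa^2, & K_n(2j)&\le2\kappa-\kappa^2 .
\end{align*}
\end{lemma}

We first show that $\bY_\one^*$ and $\bY_\two^*$ can almost always be
read off from $\bY^*$. The recursion then follows from
Lemmas~\ref{lem:copies} and~\ref{lem:degrade}.

\subsection{Cutting at the midpoint}

Let $\bY_\lft$ consist of the first $\lfloor|\bY^*|/2\rfloor$ symbols of
$\bY^*$, and let $\bY_\rgt$ consist of the rest.

\begin{lemma}[The cut succeeds]
\label{lem:cut}
For $n\ge n_1$, we have
$(\bY_\lft^*,\bY_\rgt^*)=(\bY_\one^*,\bY_\two^*)$ with probability at
least $1-4e^{-4\sqrt N}$.
\end{lemma}

\begin{IEEEproof}
Write $\bY=\bY_\one\odot0^S\odot\bY_\two$, where $S$ counts the surviving
symbols of the middle guard-band. Put $\mu=\E S=(1-\delta)\ell_n$ and
$k=\lceil2n/3\rceil$, so that $n_0\le k<n$. The condition $n\ge n_1$ says
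that $N^{1/6}\ge256N_0^2$. Together with $\xi<\frac16$
and~\eqref{eq:standing}, this gives
\[
\mu\ge\frac{N^{5/6}}{4N_0},\qquad
\Lambda_k\le4N^{2/3}\le\frac\mu2,\qquad
\frac{N^{2/3}}{64N_0^2}\ge4\sqrt N .
\]
Consider the following two pairs of events.
\begin{enumerate}
\item[(a)] $S+|\bY_\one|-|\bY_\two|\ge\mu/2$; and
$S-|\bY_\one|+|\bY_\two|\ge\mu/2$.
\item[(b)] Some `$1$' survives among the first $\Lambda_k$ symbols of
$g(\bX)$; and some `$1$' survives among the last $\Lambda_k$.
\end{enumerate}
Each left-hand side in (a) is a signed sum of $\Lambda\le2N$ independent
survival indicators, and has mean $\mu$. By Hoeffding's inequality, each
event in (a) fails with probability at most
\[
e^{-\mu^2/(2\Lambda)}\le e^{-N^{2/3}/(64N_0^2)}\le e^{-4\sqrt N}.
\]
The first $\Lambda_k$ symbols of $g(\bX)$ form a codeword of level $k$,
and so do the last $\Lambda_k$. Such a codeword contains $2^k/N_0$
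blocks. Independently for each block, its first symbol is a surviving
`$1$' with probability $\rho$. So each event in (b) fails with
probability at most
\[
(1-\rho)^{2^k/N_0}\le e^{-N^{2/3}/N_0^2}\le e^{-4\sqrt N}.
\]

Suppose that all four events occur. By (b), both $\bY_\one$ and
$\bY_\two$ contain a `$1$', and
$\bY^*=\mathbf{a}\odot0^S\odot\mathbf{b}$. Here $\mathbf{a}$ is
$\bY_\one$ without its leading zeros, $\mathbf{b}$ is $\bY_\two$ without
its trailing zeros, and each has lost at most $\Lambda_k\le\mu/2$
symbols. By (a),
\[
\bigl||\mathbf{a}|-|\mathbf{b}|\bigr|
\le\bigl||\bY_\one|-|\bY_\two|\bigr|+\mu/2\le S .
\]
Thus $|\mathbf{a}|\le\lfloor|\bY^*|/2\rfloor\le|\mathbf{a}|+S$. That is,
$\bY_\lft=\mathbf{a}\odot0^t$ and $\bY_\rgt=0^{S-t}\odot\mathbf{b}$ for
some $0\le t\le S$. Trimming these two words gives $\bY_\one^*$ and
$\bY_\two^*$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:step}}

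\begin{IEEEproof}
Let $i\in\{2j-1,2j\}$. Apply Lemma~\ref{lem:degrade} to the function that
maps $(U_1^{i-1},\bY^*)$ to $(U_1^{i-1},\bY_\lft^*,\bY_\rgt^*)$. By
Lemma~\ref{lem:cut},
\[
Z_n(i)\le Z(U_i|U_1^{i-1},\bY_\one^*,\bY_\two^*)+6e^{-2\sqrt N},
\]
and the last term is at most $2^{-\sqrt N}$, since $N\ge4$.
By~\eqref{eq:polar}, knowing $U_1^{2j-2}$ is the same as knowing the
first $j-1$ entries of both $\bV$ and $\bV'$. The bounds on $Z_n$ now
follow from Lemma~\ref{lem:copies}, with $V=V_j$ and
$W=(V_1^{j-1},\bY_\one^*)$, and with $(V',W')$ the corresponding pair for
the second half. The relations for $K_n$ follow from the same lemma, with
$W=V_1^{j-1}$.
\end{IEEEproof}

\section{Second key lemma --- the recursion forces strong polarization}
\label{sec:second}

The next lemma makes no assumption on the initial value of the process.
It says that, up to a small probability, the only way to avoid becoming
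very small is to be close to $1$.

\begin{lemma}[Strong polarization from any starting point]
\label{lem:process}
For all $\epsilon'\in(0,1)$, $\beta\in(0,\frac12)$, and $n_1\ge0$, there
is a threshold $n_2(\epsilon',\beta,n_1)\ge n_1$ with the following
property. Let $B_1,B_2,\ldots$ be i.i.d.\ fair bits. For $n\ge n_1$, let
$Q_n\in[0,1]$ be a function of $B_1,\ldots,B_n$, and suppose that
\begin{equation}
\label{eq:recursion}
Q_{n+1}\le e_n+
\begin{cases}
2Q_n-Q_n^2&\text{if }B_{n+1}=0,\\
Q_n^2&\text{if }B_{n+1}=1,
\end{cases}
\qquad\text{where }e_n=2^{-2^{n/2}}.
\end{equation}
Then, for every $n\ge n_2$,
\[
\Prb\bigl(Q_n\ge2^{-2^{\beta n}}\bigr)
\le\sup_{m\ge n_1}\Prb(Q_m>1-\epsilon')+2\epsilon' .
\]
\end{lemma}

\begin{IEEEproof}
We begin with the constants, all of which depend only on $\epsilon'$,
$\beta$, and $n_1$. Let $\theta=(\frac12-\beta)/3$. For a fixed $m$, put
$R_k=B_{m+1}+\cdots+B_{m+k}$. By the strong law of large numbers,
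$\sup_k(|R_k-k/2|-\theta k)$ is almost surely finite, and its law does
not depend on $m$. So there is a $c\ge0$ such that, for every $m$, the
event
\[
\mathcal{E}_m=\bigl\{\,|R_k-k/2|\le\theta k+c\ \text{ for all }k\ge0\,\bigr\}
\]
has probability at least $1-\epsilon'$. Set
\[
A=\frac{2^{c+1}}{2^\theta-1},\qquad\eta=2^{-A},\qquad
L=\Bigl\lceil\frac{3}{\eta^2\epsilon'^3}\Bigr\rceil,
\]
and fix an integer $M\ge n_1$ such that $2^{M/2}\ge2^{c+2}A$ and
$\sum_{n\ge M}e_n\le1$. Finally, let $n_2=\lceil(M+L)/\theta\rceil$.

We use two claims, which are proved in the subsections below.

\begin{claim}
\label{cl:level}
Some $m$ with $M\le m<M+L$ satisfies
$\Prb(\eta<Q_m\le1-\epsilon')\le\epsilon'$.
\end{claim}

\begin{claim}
\label{cl:fast}
Let $m\ge M$. If $\mathcal{E}_m$ occurs and $Q_m\le\eta$, then
$Q_{m+k}\le2^{-2^{(\beta+\theta)k}}$ for all $k\ge0$.
\end{claim}

Take $m$ from Claim~\ref{cl:level}, and let $n\ge n_2$. Then
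$\theta n>m$, so $(\beta+\theta)(n-m)>\beta n$. By Claim~\ref{cl:fast},
$Q_n\ge2^{-2^{\beta n}}$ is possible only if $Q_m>1-\epsilon'$, or
$\eta<Q_m\le1-\epsilon'$, or $\mathcal{E}_m$ fails. The union bound
finishes the proof.
\end{IEEEproof}

\subsection{Proof of Claim~\ref{cl:level}}

\begin{IEEEproof}
Put $v_n=Q_n(1-Q_n)$. The two branches of~\eqref{eq:recursion} equal
$Q_n+v_n$ and $Q_n-v_n$. Hence $1-Q_{n+1}\ge w-e_n$, where
$w=1-Q_n\pm v_n$ and the sign is a fair coin independent of $Q_n$. Both
$w$ and $1-Q_{n+1}$ lie in $[0,1]$, so $(1-Q_{n+1})^2\ge w^2-2e_n$.
Taking expectations,
\[
\E\bigl[(1-Q_{n+1})^2\bigr]\ge\E\bigl[(1-Q_n)^2\bigr]+\E[v_n^2]-2e_n .
\]
Summing over $M\le n<M+L$ gives $\sum_n\E[v_n^2]\le3$. So some $m$ in
this range has $\E[v_m^2]\le3/L\le\eta^2\epsilon'^3$. If
$\eta<Q_m\le1-\epsilon'$, then $v_m^2\ge\eta^2\epsilon'^2$, and the claim
follows from Markov's inequality.
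\end{IEEEproof}

\subsection{Proof of Claim~\ref{cl:fast}}

\begin{IEEEproof}
Define $a_k=A\cdot2^{R_k-\theta k}$. Since
$\frac12-2\theta=\beta+\theta$, on $\mathcal{E}_m$ we have
\begin{equation}
\label{eq:ak}
\frac{2}{2^\theta-1}\cdot2^{(\beta+\theta)k}\le a_k\le2^{c}A\cdot2^{k/2}.
\end{equation}
In particular, $a_k\ge2^{(\beta+\theta)k}\ge1$. It therefore suffices to
prove that $Q_{m+k}\le2^{-a_k}$, which we do by induction. The case $k=0$
is the assumption $Q_m\le\eta$.

For the step, let $d=2^{B_{m+k+1}}\in\{1,2\}$. By~\eqref{eq:recursion}
and the induction hypothesis,
\[
Q_{m+k+1}\le2Q_{m+k}^{\,d}+e_{m+k}\le2^{1-da_k}+2^{-2^{(m+k)/2}} .
\]
The lower bound in~\eqref{eq:ak} gives
\[
da_k=2^\theta a_{k+1}\ge a_{k+1}+2 .
\]
The upper bound in~\eqref{eq:ak} and the choice of $M$ give
\[
2^{(m+k)/2}\ge2^{c+2}A\cdot2^{k/2}\ge2a_{k+1}\ge a_{k+1}+1 .
\]
Each of the two terms bounding $Q_{m+k+1}$ is thus at most
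$\frac12\cdot2^{-a_{k+1}}$, which completes the induction.
\end{IEEEproof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{IEEEproof}
By~\eqref{eq:length}, once $n_0$ is large enough in terms of $\epsilon$
and $\xi$, we have $\Lambda\le(1+\epsilon)N\le2N$ at every level. Then
$N/\Lambda>1-\epsilon$. The right-hand inequalities in~\eqref{eq:mainZ}
and~\eqref{eq:mainK} hold as soon as $N^\beta>(2N)^{\beta'}+n+1$. This is
the case for all $n$ beyond some $n_3(\beta,\beta')$.

It remains to count the good indices. If $\Prb(X_1=1)=0$, then the input
is all zeros, $\mathcal{I}=0$, and there is nothing to count. Otherwise
$\rho>0$. Choose $\nzth(\epsilon,\delta,\xi)$ so that every
$n_0\ge\nzth$ satisfies the length bound above, $N_0\ge1/\rho$, and
\begin{equation}
\label{eq:n0}
\frac{I(\bX(1);\bY(1))-2\log(2N_0+1)}{N_0}\ge\mathcal{I}-\frac\epsilon2 .
\end{equation}
Then~\eqref{eq:standing} holds. Choose
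$\epsilon'=\epsilon'(\epsilon)\in(0,1)$ with
$6\epsilon'+h(\epsilon'/2)\le\epsilon/2$, recall that $n_1=12n_0+48$, and
set
\[
\nth(\epsilon,\beta,\beta',n_0)
=\max\{n_2(\epsilon',\beta,n_1),\,n_3(\beta,\beta')\}.
\]

Let $B_1,B_2,\ldots$ be i.i.d.\ fair bits, and let
$i_n=1+\sum_{k=1}^nB_k2^{n-k}$. This index is uniform on
$\{1,\ldots,2^n\}$, and $i_{n+1}=2i_n-1+B_{n+1}$. Abbreviate
$Z_n=Z_n(i_n)$ and $K_n=K_n(i_n)$. By Lemma~\ref{lem:step}, the process
$Z_n$ satisfies~\eqref{eq:recursion} for $n\ge n_1$. So does $K_n$, with
respect to the fair bits $1-B_1,1-B_2,\ldots$. Thus
Lemma~\ref{lem:process} applies to both processes.

We next bound the two suprema in that lemma. Fix a level $m\ge n_1$. Let
$H_m$ and $H_m'$ be the values of $H(U_i|U_1^{i-1},\bY^*)$ and
$H(U_i|U_1^{i-1})$ at $i=i_m$. Both lie in $[0,1]$. By the chain rule,
$\E H_m=H(\bX|\bY^*)/2^m$ and $\E H_m'=H(\bX(1))/N_0$.
By~\eqref{eq:ZHK}, $Z_m>1-\epsilon'$ implies $H_m+2\epsilon'\ge1$, and
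$K_m>1-\epsilon'$ implies $1-H_m'+h(\epsilon'/2)\ge1$. Markov's
inequality and Lemma~\ref{lem:entropy} now give
\begin{align*}
\Prb(Z_m>1-\epsilon')
&\le\frac{H(\bX(1)|\bY(1))+2\log(2N_0+1)}{N_0}+2\epsilon',\\
\Prb(K_m>1-\epsilon')
&\le1-\frac{H(\bX(1))}{N_0}+h(\epsilon'/2).
\end{align*}
Neither bound depends on $m$. For $n\ge\nth$, Lemma~\ref{lem:process},
the union bound, and~\eqref{eq:n0} therefore yield
\begin{align*}
\Prb\bigl(Z_n<2^{-N^\beta}\text{ and }K_n<2^{-N^\beta}\bigr)
&\ge\frac{I(\bX(1);\bY(1))-2\log(2N_0+1)}{N_0}-6\epsilon'-h(\epsilon'/2)\\
&\ge\mathcal{I}-\epsilon .
\end{align*}
The probability on the left is the fraction of indices $i$ for which
$Z_n(i)$ and $K_n(i)$ are both below $2^{-N^\beta}$. Finally, $\bY^*$ is
a function of $\bY$, so Lemma~\ref{lem:degrade} with $p=0$ gives
$Z(U_i|U_1^{i-1},\bY)\le Z_n(i)$. All of these indices thus
satisfy~\eqref{eq:mainZ} and~\eqref{eq:mainK}.
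\end{IEEEproof}

\end{document}
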